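\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumption}{Assumption}
\renewcommand{\theAssumption}{(A\arabic{Assumption})}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{Convergence of the online EM algorithm for hidden Markov models using stationary approximations}
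\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove convergence of the online EM algorithm for hidden Markov models, a question left open by Mongillo and Den\`eve and by Capp\'e. The algorithm is an exact smoother in a model whose parameter varies slowly in time. We approximate this smoother locally by a stationary one, which inherits weak dependence from the observations.\\
For finite-state models with positive transition probabilities, exponential family emissions and a compact convex parameter space, every run converges almost surely to the stationary set of the limiting log-likelihood. The model may be misspecified. Without constraints on the parameter, every run spends a vanishing fraction of its time in any compact set that is free of stationary points. At a non-degenerate maximum the averaged iterates are asymptotically normal, and they attain the Cram\'er--Rao bound if the model is correct.
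\end{abstract}

\section{Introduction}
Hidden Markov models are usually fitted by the EM algorithm, each iteration of which passes through the whole sample \cite{CMR}. For long data streams, Mongillo and Den\`eve \cite{MD} and Capp\'e \cite{C} introduced an online version. It stores no data and performs one M-step after every observation. It also underlies the online EM methods for general state space models in \cite{DDS,KDSMC}.

The convergence of this algorithm has remained open. Capp\'e \cite{C} analysed its auxiliary recursions at a \emph{fixed} parameter and thereby identified the candidate limits. He pointed out that the usual analysis of Robbins--Monro schemes does not apply to the full recursion. Indeed, each new observation revises the contributions of all earlier ones, and these were computed with different parameter values. His recommendation to combine slowly decreasing steps with averaging rests on simulations.

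We solve this problem with the method that Str\"oh \cite{S} uses for $M$-estimation of locally stationary processes; see \cite{DRW} for its discrete-time predecessor. One freezes a slowly varying parameter to obtain a stationary process. One then shows that the approximation and $\theta$-weak dependence pass to a functional of infinite memory, and applies a localized law of large numbers. In \cite{S} the non-stationarity belongs to the data. Here it is created by the algorithm, so the parameter curve is random and depends on the data. We therefore prove the approximation path by path, and the law of large numbers uniformly over windows and parameters.

The closest earlier results concern independent data or different algorithms. Capp\'e and Moulines \cite{CM} proved convergence of online EM for independent observations, assuming that the iterates are stable. Le Corff and Fort \cite{LF} treated hidden Markov models, but changed the algorithm by holding the parameter fixed on blocks whose lengths tend to infinity. Recursive maximum likelihood, which is a gradient method, is studied in \cite{LM,T,TD}. We know of no convergence theorem for the recursion of \cite{MD,C} itself.

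Our results are the following.
\begin{itemize}
\item Every stable run converges to the set of fixed points of the limiting EM map (Theorem \ref{thm:conv}). For finite alphabets and step size exponents above $2/3$ it converges to a single point, even if the model is not identifiable (Theorem \ref{thm:single}).
\item At a non-degenerate maximum, the averaged iterates have the same first order expansion as the maximum likelihood estimator (Theorem \ref{thm:clt}).
\item In the setting of \cite{C}, with finitely many states, a compact parameter space and positive transition probabilities, every run is stable for the models of Section \ref{sec:finite}. Convergence is then unconditional (Theorem \ref{thm:compact}).
\item For the unconstrained M-step, again without a stability assumption, the iterates spend a vanishing fraction of time in compact sets without stationary points. They are also trapped near strict local maxima (Theorem \ref{thm:free}).
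\end{itemize}
We do not exclude convergence to saddle points, and we do not identify the limits of unconstrained runs that approach the boundary of the parameter space. Particle approximations are not considered.

Section \ref{sec:setting} introduces the algorithm and its stationary approximation. Section \ref{sec:general} contains the general limit theorems, and Section \ref{sec:finite} applies them to finite-state models. All proofs are collected in Section \ref{sec:proofs}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the supremum norm and $\|\cdot\|_q$ for the norm of $L^q(\PP)$. The transpose of $A$ is $A^\top$, and $D\psi$ is the Jacobian of $\psi$. The letters $c,C$ denote positive deterministic constants that may change from line to line. We write $x_n\lesssim y_n$ if $|x_n|=O(n^\varepsilon y_n)$ for every $\varepsilon>0$, where the implied constant may be random.

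\section{The online EM algorithm and its stationary approximation}\label{sec:setting}

\subsection{The model and the algorithm}
The hidden states lie in a measurable space $\X$ with a finite measure $\lambda\neq0$. The observations lie in a Borel subset $\Y$ of a Euclidean space with a $\sigma$-finite measure $\mu$. For $\vt\in\Theta\subset\R^d$, let $p_\vt(x,\cdot,\cdot)$ be the model density of the next state and observation given the state $x$, with respect to $\lambda\otimes\mu$.

\begin{Assumption}\label{A:model}
We have
\[
p_\vt(x,x',y)=\exp\ip{\psi(\vt)}{T(x,x',y)},\qquad T(x,x',y)=T_1(x,x')+T_2(x',y)\in\R^p .
\]
The map $\psi$ is $C^\infty$ on a neighbourhood of $\Theta$, and $T_1$ is bounded. For some $M\ge0$ and $C_T\geq1$,
\[
|T(x,x',y)|\le b(y):=C_T(1+|y|)^{M+1},\qquad
|T_2(x,y)-T_2(x,y')|\le C_T|y-y'|(1+|y|+|y'|)^M .
\]
\end{Assumption}

Normalizing constants can be included as coordinates of $\psi$. Boundedness of $T_1$ is the usual strong mixing condition on the hidden chain.

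\begin{Assumption}\label{A:mstep}
There is an open set $\cS\subset\R^p$ such that, for $s\in\cS$, the function $\vt\mapsto\ip{\psi(\vt)}{s}$ has a unique maximizer $\bar\vt(s)$ in $\Theta$. The map $\bar\vt$ is continuous, and for each compact $K\subset\cS$ there is $c>0$ with
\begin{equation}\label{eq:growth}
\ip{\psi(\bar\vt(s))-\psi(\bar\vt(s'))}{s}\ge c|\bar\vt(s)-\bar\vt(s')|^2,\qquad s,s'\in K .
\end{equation}
\end{Assumption}

Adding \eqref{eq:growth} to the same inequality with $s$ and $s'$ exchanged shows that $\bar\vt$ is Lipschitz on $K$. It need not be differentiable, so constraints in the M-step are allowed.

Throughout, $\gamma_n=n^{-\alpha}$ with $\alpha\in(1/2,1]$.

\begin{Definition}[\cite{MD,C}]
A \emph{run} of the online EM algorithm starts from integers $0\le n_0\le n_{\min}$, a probability measure $\phi_{n_0}$ on $\X$, a constant function $\rho_{n_0}\equiv S_{n_0}\in\R^p$ and a parameter $\vt_{n_0}\in\Theta$. For $n>n_0$ it computes
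\begin{align*}
\phi_n(dx')&\propto\lambda(dx')\int\phi_{n-1}(dx)\,p_{\vt_{n-1}}(x,x',Y_n),\\
r_n(x',dx)&\propto\phi_{n-1}(dx)\,p_{\vt_{n-1}}(x,x',Y_n),\\
\rho_n(x')&=\int\big\{\gamma_nT(x,x',Y_n)+(1-\gamma_n)\rho_{n-1}(x)\big\}\,r_n(x',dx),\qquad S_n=\int\rho_n\,d\phi_n,
\end{align*}
where $\phi_n$ and $r_n(x',\cdot)$ are normalized to be probability measures. It sets $\vt_n=\bar\vt(S_n)$ if $n\ge n_{\min}$ and $S_n\in\cS$, and $\vt_n=\vt_{n-1}$ otherwise. The run is \emph{stable} if some compact subset of $\cS$ contains $S_n$ for all large $n$.
\end{Definition}

The choice $n_0=0$ is that of \cite{C}. A larger $n_0$ corresponds to a smaller initial step. Put
\[
\Pi_{k,n}=\prod_{j=k+1}^n(1-\gamma_j),\qquad w_{k,n}=\gamma_k\Pi_{k,n}.
\]
Then $\sum_{k=1}^nw_{k,n}=1$, and $\Pi_{k,n}\to0$ for fixed $k$. Since $(k+1)^\alpha\le k^\alpha+1$, the weights satisfy $w_{1,n}\le\dots\le w_{n,n}=\gamma_n$.

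\subsection{$\theta$-weak dependence}
The observations need not come from the model. Let $(Y_k)_{k\in\Z}$ be stationary and ergodic, and put $\cG_k=\sigma(Y_j:j\le k)$ and $b_k=b(Y_k)$.

\begin{Definition}[see \cite{DDLLLP}]
The $\theta$-coefficients of $Y$ are
\[
\theta(j)=\sup_{l\ge1}\ \sup_G\ \frac1l\,\big\|\E[G(Y_j,\dots,Y_{j+l-1})\mid\cG_0]-\E\, G(Y_j,\dots,Y_{j+l-1})\big\|_1 ,
\]
where $G$ runs over the bounded real functions that are $1$-Lipschitz for the distance $\sum_i|y_i-y_i'|$.
\end{Definition}

\begin{Assumption}\label{A:data}
All moments of $Y_0$ are finite, and $\theta(j)=O(j^{-a})$ for every $a>0$.
\end{Assumption}

The covariance inequality for strong mixing bounds $\theta(j)$ by a multiple of the square root of the mixing coefficient. So \ref{A:data} holds for geometrically strongly mixing sequences with finite moments of all orders. In particular it holds for stationary data from the model if these moments are finite, because the hidden chain satisfies Doeblin's condition. It also covers non-mixing sequences such as autoregressions with Bernoulli innovations.

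Assumptions \ref{A:model}--\ref{A:data} are in force from now on.

\subsection{Stationary approximation and hereditary properties}\label{sec:approx}
For $n<n'$, a probability measure $\pi$ on $\X$ and $\eta_n,\dots,\eta_{n'-1}\in\R^p$, define the probability measure
\begin{equation}\label{eq:Q}
Q(dx_n,\dots,dx_{n'})\propto\pi(dx_n)\prod_{k=n+1}^{n'}e^{\ip{\eta_{k-1}}{T(x_{k-1},x_k,Y_k)}}\lambda(dx_k).
\end{equation}
Denote its coordinates by $X_k$ and put $T^{(k)}=T(X_{k-1},X_k,Y_k)$.

For a run, take $\pi=\phi_n$ and $\eta_k=\psi(\vt_k)$. Under $Q$, the variable $X_{n'}$ then has law $\phi_{n'}$, and the time-reversed sequence is Markov with kernels $r_k$. Iterating the recursion for $\rho$ gives
\begin{equation}\label{eq:rep}
S_{n'}=\Pi_{n,n'}\,E_Q\,\rho_n(X_n)+\sum_{k=n+1}^{n'}w_{k,n'}\,E_QT^{(k)} .
\end{equation}
Thus the algorithm performs exact smoothing in a time-varying hidden Markov model. Parts (a) and (b) below play the role of the two inequalities that define a locally stationary approximation in \cite{S}.

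Let $\ell_n(\vt)$ be the log-likelihood of $Y_1,\dots,Y_n$ for a fixed initial law $\pi$. Let $\Lambda_n(\eta)$ be the expression for $n^{-1}\E\,\ell_n(\vt)$ with $\psi(\vt)$ replaced by an arbitrary $\eta\in\R^p$.

\begin{Proposition}\label{prop:approx}
There are stationary sequences $(\tilde m_k(\eta))_{k\in\Z}$, $\eta\in\R^p$, with $|\tilde m_k(\eta)|\le b_k$ and the following properties. In (a) and (b) all natural parameters lie in a ball $\{|\eta|\le R\}$, and the constants $C$ and $\beta\in(0,1)$ depend on $R$.
\begin{enumerate}
\item For $Q$ as in \eqref{eq:Q} and $n<k\le n'$,
\[
|E_QT^{(k)}-\tilde m_k(\eta_{k-1})|\le Cb_k\Big(\beta^{k-n}+\beta^{n'-k}+\sum_{j=n+1}^{n'}\beta^{|j-k|}b_j|\eta_{j-1}-\eta_{k-1}|\Big).
\]
\item $|\tilde m_k(\eta)-\tilde m_k(\eta')|\le C|\eta-\eta'|\,b_k\sum_{j\in\Z}\beta^{|j-k|}b_j$.
\item The functions $\Lambda_n$ converge, with their first two derivatives, to a convex $C^\infty$ function $\Lambda$ that does not depend on $\pi$. Moreover, $\nabla\Lambda(\eta)=m(\eta):=\E\,\tilde m_0(\eta)$.
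\end{enumerate}
\end{Proposition}
\begin{proof}See Section \ref{pf:approx}.\end{proof}

The centred sequences $\xi_k(\eta)=\tilde m_k(\eta)-m(\eta)$ inherit enough weak dependence from $Y$ for a localized law of large numbers.

\begin{Proposition}\label{prop:lln}
\begin{enumerate}
\item For each $R$ there is a non-decreasing random sequence $B_n$, depending only on $Y$, with $B_n\lesssim1$ almost surely, such that $B_n\ge\max\{\log_2(2n),b_1,\dots,b_{2n}\}$ and
\begin{align}
\Big|\sum_{k=i+1}^j\xi_k(\eta)\Big|&\le B_n\sqrt{j-i},\label{eq:U1}\\
\Big|\sum_{k=i+1}^j\big(\xi_k(\eta)-\xi_k(\eta')\big)\Big|&\le B_n\sqrt{j-i}\,\big(|\eta-\eta'|+n^{-1}\big)\label{eq:U2}
\end{align}
whenever $n\le i<j\le2n$ and $|\eta|,|\eta'|\le R$.
\item Let $F$ be a function whose Lipschitz constant on balls grows at most polynomially in the radius. Then $\sum_{k=1}^nw_{k,n}F(Y_{k-1},Y_k)\to\E F(Y_0,Y_1)$ almost surely.
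\end{enumerate}
\end{Proposition}
\begin{proof}See Section \ref{pf:approx}.\end{proof}

\section{Limit theorems based on the stationary approximation}\label{sec:general}
The limiting log-likelihood is $\ell=\Lambda\circ\psi$, and
\begin{equation}\label{eq:fisher}
\nabla\ell(\vt)=D\psi(\vt)^\top m(\psi(\vt)).
\end{equation}
We call $\vt$ a \emph{fixed point} if $m(\psi(\vt))\in\cS$ and $\bar\vt(m(\psi(\vt)))=\vt$. By \eqref{eq:fisher}, $\nabla\ell(\vt)$ is then the gradient at $\vt$ of a function that is maximal at $\vt$. Hence fixed points are stationary: $\nabla\ell(\vt)=0$ at an interior point, and $\ip{\nabla\ell(\vt)}{\vt'-\vt}\le0$ for all $\vt'\in\Theta$ if $\Theta$ is convex.

\subsection{Convergence}\label{sec:conv}

\begin{Theorem}\label{theorem:dummy}\label{thm:conv}
Almost surely, the following holds for every stable run. The sequence $\ell(\vt_n)$ converges, $S_n-m(\psi(\vt_n))\to0$, and the cluster points of $(\vt_n)$ form a non-empty compact connected set of fixed points. In particular, $\vt_n$ converges if one of its cluster points is an isolated fixed point.
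\end{Theorem}
\begin{proof}See Section \ref{pf:conv}.\end{proof}

Overparametrized models have continua of fixed points. For finite alphabets the iterates still converge.

\begin{Theorem}\label{thm:single}
Let $\X$ and $\Y$ be finite, $\psi$ real analytic and $\alpha>2/3$. Suppose that $\Theta$ is open, or is described near each of its points by finitely many non-strict analytic inequalities. Then, almost surely, every stable run converges to a single fixed point.
\end{Theorem}
\begin{proof}See Section \ref{pf:conv}.\end{proof}

\subsection{Asymptotic normality}\label{sec:clt}
Following \cite{PJ,C}, consider the average $\tilde\vt_n=(n-n_0)^{-1}\sum_{k=n_0+1}^n\vt_k$.

\begin{Theorem}\label{thm:clt}
Let $\alpha\in(1/2,1)$. Let $\vt^*$ be an interior point of $\Theta$ such that $\nabla\ell(\vt^*)=0$ and $J=-\nabla^2\ell(\vt^*)$ is positive definite. For a given run, let $\Omega^*$ be the event that it is stable and $\vt_n\to\vt^*$.
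\begin{enumerate}
\item Almost surely on $\Omega^*$, we have $\vt_n-\vt^*\lesssim n^{-\alpha/2}$ and
\[
\tilde\vt_n-\vt^*-\frac1nJ^{-1}\nabla\ell_n(\vt^*)\lesssim n^{-\alpha}+n^{-1+\alpha/2}.
\]
\item If $\PP(\Omega^*)>0$, then under $\PP(\,\cdot\mid\Omega^*)$
\[
\sqrt n\,(\tilde\vt_n-\vt^*)\overset{d}{\longrightarrow}\mathcal N(0,J^{-1}\Gamma J^{-1}),\qquad
\Gamma=\lim_{n\to\infty}\frac1n\E\big[\nabla\ell_n(\vt^*)\nabla\ell_n(\vt^*)^\top\big].
\]
\item Suppose that $Y$ is generated by the stationary model with parameter $\vt^*$, and that $\int b(y)^2\sup_{\vt\in U,\,x,x'}p_\vt(x,x',y)\,\mu(dy)<\infty$ for a neighbourhood $U$ of $\vt^*$. Then $\Gamma=J$, so the covariance in (b) is the inverse Fisher information.
\end{enumerate}
\end{Theorem}
\begin{proof}See Section \ref{pf:clt}.\end{proof}

\begin{Remark}
The linear term in (a) is that of the maximum likelihood estimator \cite{BRR}. A single pass through the data therefore loses nothing to first order. The bound on the remainder is smallest for $\alpha=2/3$.
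\end{Remark}

\section{Finite-state models with exponential family emissions}\label{sec:finite}
Let $\X$ be finite and let $\lambda$ be counting measure. The transition matrix $q=(q_{ij})$ has positive entries and is parametrized by all its columns but the last. The emission density in state $j$ is
\[
\exp\big(\ip{\zeta}{\mathsf t(j,y)}-a_j(\zeta)\big),\qquad\zeta\in\mathcal O .
\]
Here $\mathcal O$ is open and convex, $\sum_j\nabla^2a_j$ is positive definite on $\mathcal O$, and $\mathsf t$ satisfies the bounds required of $T_2$. Let $\Theta^\circ$ be the open convex set of all such $\vt=(q,\zeta)$. Then \ref{A:model} holds with
\[
T(x,x',y)=\big((\mathbf 1_{\{x=i,x'=j\}})_{i,j},\ \mathsf t(x',y)\big),\qquad
\psi(\vt)=\big((\log q_{ij}-a_j(\zeta))_{i,j},\ \zeta\big).
\]
Write $s=((s_{ij}),s^{\mathsf t})$ accordingly. If all $s_{ij}$ are bounded below by a positive constant, then $\ip{\psi(\cdot)}{s}$ is uniformly strongly concave on compact convex subsets of $\Theta^\circ$. This gives \eqref{eq:growth} in both cases below.

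\subsection{Compact parameter spaces}\label{sec:compact}
Let $\Theta\subset\Theta^\circ$ be compact and convex. Then \ref{A:mstep} holds with $\cS=\{s:s_{ij}>0\text{ for all }i,j\}$.

\begin{Theorem}\label{thm:compact}
Almost surely, every run is stable. Hence, for all initial values, $\ell(\vt_n)$ converges and the distance from $\vt_n$ to the set of stationary points of $\ell$ on $\Theta$ tends to zero.
\end{Theorem}
\begin{proof}See Section \ref{pf:compact}.\end{proof}

\subsection{The unconstrained algorithm}\label{sec:free}
Now let $\Theta=\Theta^\circ$. Let $\cS$ be the cone of all $s$ with positive $s_{ij}$ for which the maximizer exists. By the implicit function theorem, $\cS$ is open and $\bar\vt$ is smooth, so \ref{A:mstep} holds. As in \cite{CM}, we use a convexity condition.

\begin{Assumption}\label{A:cone}
The cone $\cS$ is convex, and its closure contains all values of $T$.
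\end{Assumption}

\begin{Example}
Put $v_j=\sum_is_{ij}$, and let $\mathbf e_j$ be the $j$th unit vector. In each of the following models, $\cS$ is given by $s_{ij}>0$ and the stated inequalities, so \ref{A:cone} holds.
\begin{enumerate}
\item Finite alphabets \cite{MD}. Here $\mathsf t$ consists of the indicators of the pairs $(j,a)$, where $a$ runs over all letters but one. The inequalities are $s^{\mathsf t}_{ja}>0$ and $\sum_as^{\mathsf t}_{ja}<v_j$.
\item A Markov chain in Gaussian noise of unknown variance \cite{C}. Here $\mathsf t(j,y)=(y\mathbf e_j,y^2)$. With $s^{\mathsf t}=(s^{(1)},s^{(2)})$, the inequality is $s^{(2)}>\sum_j(s_j^{(1)})^2/v_j$.
\item Poisson emissions. Here $\mathsf t(j,y)=y\mathbf e_j$, and the inequalities are $s_j^{\mathsf t}>0$.
\end{enumerate}
\end{Example}

A time $n\ge n_{\min}$ is a \emph{visit} to $\mathcal C\subset\Theta$ if $S_n\in\cS$ and $\vt_n=\bar\vt(S_n)\in\mathcal C$. A \emph{basin} is a connected component of a set $\{\ell>\ell_0\}$ whose closure is a compact subset of $\Theta$. Every strict local maximum has arbitrarily small basins around it. For $u\in(0,\infty)^\X$ put
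\[
\sigma(\vt,u)=\Big((u_iq_{ij})_{i,j},\ \sum_{i,j}u_iq_{ij}\nabla a_j(\zeta)\Big).
\]
By the first order conditions, these are exactly the points $s\in\cS$ with $\bar\vt(s)=\vt$.

\begin{Theorem}\label{thm:free}
Assume \ref{A:cone}. Almost surely, (a) and (b) hold for every run.
\begin{enumerate}
\item If $\mathcal C\subset\Theta$ is compact and $\nabla\ell$ has no zero in $\mathcal C$, then
\[
\sum_{k\le n}\gamma_k\mathbf 1_{\{k\text{ is a visit to }\mathcal C\}}=o\Big(\sum_{k\le n}\gamma_k\Big).
\]
Thus the visits have density zero if $\alpha<1$, and logarithmic density zero if $\alpha=1$.
\item Let $\mathcal C$ be a compact subset of a basin $U$. Either the visits to $\mathcal C$ have density zero, or the run is stable and $\vt_n\in U$ for all large $n$.
\item Fix $\vt=(q,\zeta)$ in a basin $U$, and let $u$ be the invariant law of $q$. Start from $\vt_{n_0}=\vt$ and $S_{n_0}=\sigma(\vt,u)$, with $n_{\min}=n_0$. The probability that the run is stable and never leaves $U$ tends to one as $n_0\to\infty$.
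\end{enumerate}
\end{Theorem}
\begin{proof}See Section \ref{pf:free}.\end{proof}

\begin{Remark}
Let $\vt^*$ be as in Theorem \ref{thm:clt}, and take a basin around it whose closure contains no other stationary point. For the starting values in (c), Theorem \ref{thm:conv} gives $\PP(\Omega^*)\to1$ as $n_0\to\infty$.
\end{Remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:approx}}\label{pf:approx}
The first lemma rests on the standard minorization of backward kernels; see \cite[Chapter 4]{CMR}. Fix $D\ge1$. A \emph{potential} is a bounded function $f(x,x')=u(x,x')+v(x')$ with $|u|\le D$. Potentials $f_{i+1},\dots,f_j$ and an initial law $\pi$ define a probability measure on the window $[i,j]$ by
\[
Q_f\propto\pi(dx_i)\prod_{l=i+1}^je^{f_l(x_{l-1},x_l)}\lambda(dx_l).
\]

\begin{Lemma}\label{lem:forget}
Let $\beta=1-e^{-2D}$, let $i<k\le j$, and let $F=F(X_{k-1},X_k)$ be bounded. With $C$ depending only on $D$:
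\begin{enumerate}
\item $|E_{Q_f}F-E_{Q_{f'}}F|\le C\|F\|_\infty\sum_{l=i+1}^j\beta^{|l-k|}\|f_l-f_l'\|_\infty$.
\item Let $Q'$ be defined on a window containing $[i,j]$, with any initial law and with potentials that agree with $f$ at $i+1,\dots,j$. Then $|E_{Q_f}F-E_{Q'}F|\le C\|F\|_\infty(\beta^{k-i}+\beta^{j-k})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Under $Q_f$ the reversed sequence is Markov. Its kernel at time $l$ is proportional to $\varphi_{l-1}(dx)e^{u_l(x,x')}$, where $\varphi_{l-1}$ is the filter at time $l-1$. The kernel therefore dominates $e^{-2D}\varphi_{l-1}$, and it contracts oscillations by the factor $\beta$. Conditioning on the later pair of coordinates gives
\[
|\mathrm{Cov}_{Q_f}(F,G(X_{l-1},X_l))|\le C\beta^{|l-k|}\|F\|_\infty\|G\|_\infty
\]
for every $l$ and bounded $G$. The same bound holds for the potentials $f^t=(1-t)f+tf'$. Now integrate the identity $\frac{d}{dt}E_{Q_{f^t}}F=\sum_l\mathrm{Cov}_{Q_{f^t}}(F,f_l'-f_l)$ over $[0,1]$.

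(b) The claim is trivial for $k=i+1$, so let $k\ge i+2$. Integrate out the coordinates other than $x_{i+1},\dots,x_j$. Under either measure, the remaining density is proportional to
\[
\exp\Big(g_-(x_{i+1})+v_{i+1}(x_{i+1})+\sum_{l=i+2}^jf_l(x_{l-1},x_l)+g_+(x_j)\Big).
\]
Here $e^{g_-}$ is an average of $e^{u_{i+1}}$ over its first argument, and $e^{g_+}$ is either $1$ or an average of $e^{u_{j+1}}$ over its second argument. Hence $|g_\pm|\le D$. The two marginals thus arise from potentials that differ only at $i+1$ and $j$, and there by at most $2D$. Apply (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
For $|\eta|\le R$, the functions $\ip{\eta}{T(\cdot,\cdot,Y_j)}$ are potentials with $D=1+R\|T_1\|_\infty$. Let $m_k^l(\eta)$ be the expectation of $T^{(k)}$ on the window $[k-l-1,k+l]$, with constant parameter $\eta$ and a fixed initial law. By Lemma \ref{lem:forget}(b), the limit $\tilde m_k(\eta)=\lim_lm_k^l(\eta)$ exists and
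\begin{equation}\label{eq:trunc}
|\tilde m_k(\eta)-m_k^l(\eta)|\le Cb_k\beta^l .
\end{equation}
It is a fixed measurable function of $(Y_{k+j})_{j\in\Z}$, so it is stationary.

For (a), first replace all parameters by $\eta_{k-1}$ using Lemma \ref{lem:forget}(a), and then enlarge the window using Lemma \ref{lem:forget}(b). For (b), apply Lemma \ref{lem:forget}(a) to $m_k^l$ and let $l\to\infty$.

For (c), write $\nabla\Lambda_n=n^{-1}\sum_{k=1}^ng_{k,n}$, where $g_{k,n}(\eta)=\E E_QT^{(k)}$ on the window $[0,n]$. By (a), $|g_{k,n}-m|\le C(\beta^k+\beta^{n-k})$ on the ball. Each $\Lambda_n$ is convex and $\Lambda_n(0)=\log\lambda(\X)$. So $\Lambda_n$ converges locally in $C^1$ to a convex function $\Lambda$ with gradient $m$.

The derivatives of order $r$ of $m_0^l$ are joint cumulants of $T^{(0)}$ and $r$ copies of $\sum_{|j|\le l}T^{(j)}$. Hence $\|\E m_0^l\|_{C^r}\le C_r(l+1)^r$. We use the Landau--Kolmogorov inequality on a ball,
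\begin{equation}\label{eq:LK}
\|g\|_{C^r}\le C_r\|g\|_\infty^{1/2}\|g\|_{C^{2r}}^{1/2}.
\end{equation}
Together with \eqref{eq:trunc}, it shows that $\sum_l\|\E m_0^{l+1}-\E m_0^l\|_{C^r}<\infty$ for every $r$. Thus $m$ is smooth.

Similarly, $\|g_{k,n}\|_{C^2}\le Cn^2$. By \eqref{eq:LK}, $Dg_{k,n}\to Dm$ uniformly over $\sqrt n\le k\le n-\sqrt n$. For the other $k$, Lemma \ref{lem:forget}(a) gives $|Dg_{k,n}|\le C$. Hence $\nabla^2\Lambda_n\to\nabla^2\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lln}]
All bounds are uniform in $|\eta|\le R$. Regard $m_0^l(\eta)$ as a function of $(y_{-l},\dots,y_l)$. On the set where all $|y_j|\le l$, it is bounded by $Cl^{M+1}$ and, by Lemma \ref{lem:forget}(a), it is Lipschitz with constant $Cl^{2M+1}$. Extend it coordinatewise to a function $G_l$ on the whole space with bounds of the same order. By \eqref{eq:trunc} and the moment assumption, $\|\tilde m_0(\eta)-G_l(Y_{-l},\dots,Y_l)\|_1$ decays faster than any power of $l$. For $j\ge2$ and $l=\lfloor j/2\rfloor$,
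\begin{align*}
\|\E[\xi_0(\eta)\mid\cG_{-j}]\|_1&\le2\|\tilde m_0(\eta)-G_l\|_1+Cl^{2M+2}\theta(j-l),\\
\|\xi_0(\eta)-\E[\xi_0(\eta)\mid\cG_j]\|_1&\le C\beta^j .
\end{align*}
All moments of $\xi_0(\eta)$ are bounded. By interpolation, both left-hand sides decay faster than any power in every $L^q$.

Let $\cP_j=\E[\,\cdot\mid\cG_j]-\E[\,\cdot\mid\cG_{j-1}]$. It follows that $\xi_0(\eta)=\sum_{j\in\Z}\cP_j\xi_0(\eta)$ in $L^q$, with
\begin{equation}\label{eq:proj}
\|\cP_j\xi_0(\eta)\|_q\le C_{q,a}(1+|j|)^{-a}\qquad\text{for all }q,a\ge2.
\end{equation}
As in \cite{H}, write $\sum_k\xi_k=\sum_j\sum_k\cP_{k+j}\xi_k$. The inner sums are martingales, so the inequalities of Burkholder and Minkowski give
\[
\Big\|\sum_{k=1}^l\xi_k(\eta)\Big\|_q\le C_q\sqrt l\,\sum_j\|\cP_j\xi_0(\eta)\|_q\le C\sqrt l .
\]
By \eqref{eq:proj} and Proposition \ref{prop:approx}(b), the $j$th projection of $\xi_0(\eta)-\xi_0(\eta')$ has $L^q$ norm at most $C\min\{|\eta-\eta'|,(1+|j|)^{-a}\}$. Therefore, for every $n\geq1$,
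\[
\Big\|\sum_{k=1}^l\big(\xi_k(\eta)-\xi_k(\eta')\big)\Big\|_q\le C\sqrt l\,|\eta-\eta'|^{1-1/a}\le C\sqrt l\,n^{1/a}\big(|\eta-\eta'|+n^{-1}\big).
\]

Fix $\varepsilon>0$ and an $n^{-2}$-net of the ball with $O(n^{2p})$ points. There are polynomially many choices of $i$, $j$ and net points $\eta,\eta'$. Take $a>2/\varepsilon$ and $q$ large. Markov's inequality and the Borel--Cantelli lemma give \eqref{eq:U1} and \eqref{eq:U2} on the net, with $n^\varepsilon$ in place of $B_n$, for all large $n$.

The variables $b_k$ and the Lipschitz constants in Proposition \ref{prop:approx}(b) have all moments. Their maxima over $1\le k\le2n$ are therefore eventually at most $n^\varepsilon$. Moving to the nearest net point changes the sums by at most $C(j-i)n^{\varepsilon-2}\le Cn^{\varepsilon-1}\sqrt{j-i}$. Hence the smallest non-decreasing sequence satisfying all inequalities in (a) has $B_n\lesssim1$.

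For (b), the same truncation and moment bound apply to $F(Y_{k-1},Y_k)-\E F$. The partial sums of this sequence are therefore $\lesssim\sqrt n$. The weights are monotone and at most $\gamma_n$, so summation by parts shows that the weighted sum is $\lesssim n^{1/2-\alpha}$. This tends to zero.
\end{proof}

\subsection{Proofs for Section \ref{sec:conv}}\label{pf:conv}
We fix an observation sequence for which Proposition \ref{prop:lln}(a) holds for every integer $R$. The arguments of this subsection are then deterministic. The comparison with a mean field over blocks goes back to \cite{L}.

Let $K\subset\cS$ be compact and choose an integer $R\ge\sup_K|\psi\circ\bar\vt|$. Constants may depend on $K$, but not on the run. Put
\[
\eta_k=\psi(\vt_k),\qquad h(s)=m(\psi(\bar\vt(s)))-s,\qquad\omega_k=\sup_{x,x'}|\rho_k(x)-\rho_k(x')| .
\]
The function $h$ is Lipschitz on $K$. The recursion gives $\omega_k\le(1-\gamma_k)\omega_{k-1}+2\gamma_kb_k$. Since $\omega_{n_0}=0$, we always have $\omega_k\le2B_k$. If $|\eta_{k-1}|\le R$, then $r_k$ contracts oscillations by $\beta$. Using also $|\rho_{k-1}(x)-S_{k-1}|\le\omega_{k-1}$, we obtain in that case
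\begin{equation}\label{eq:osc}
\omega_k\le\beta\omega_{k-1}+2\gamma_kb_k,\qquad|S_k-S_{k-1}|\le\omega_{k-1}+\gamma_k(b_k+|S_{k-1}|).
\end{equation}

Let $L_n=\lceil\log^2n\rceil$. For $n\ge100$, call the interval $[n,n']$ \emph{$K$-regular} if $S_k\in K$ and $\vt_k=\bar\vt(S_k)$ for all $n-L_n\le k\le n'$. Subintervals of a $K$-regular interval are $K$-regular.

The next lemma extends the law of large numbers from frozen parameters to arbitrary slow curves. Its proof is the subdivision argument of Young integration \cite{Y}.

\begin{Lemma}\label{lem:chain}
Let $n<n'\le2n$. Let $\eta_n,\dots,\eta_{n'-1}$ be any points of $\{|\eta|\le R\}$ with $|\eta_j-\eta_i|\le H\sqrt{j-i}$ for $i<j$. Then
\[
\Big|\sum_{k=n+1}^{n'}\big(\xi_k(\eta_{k-1})-\xi_k(\eta_n)\big)\Big|\le B_n^2(H+n^{-1})(n'-n).
\]
\end{Lemma}
\begin{proof}
Let $Z(i,j)=\sum_{k=i+1}^j(\xi_k(\eta_{k-1})-\xi_k(\eta_i))$, so that $Z(i,i+1)=0$. For $i<l<j$, \eqref{eq:U2} gives
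\[
|Z(i,j)-Z(i,l)-Z(l,j)|=\Big|\sum_{k=l+1}^j\big(\xi_k(\eta_l)-\xi_k(\eta_i)\big)\Big|\le B_n(H+n^{-1})(j-i).
\]
Bisect $[n,n']$ repeatedly. Each level contributes at most $B_n(H+n^{-1})(n'-n)$, and there are at most $\log_2(2n)\le B_n$ levels.
\end{proof}

\begin{Lemma}\label{lem:local}
If $[n,n']$ is $K$-regular and $0<n'-n\le1/\gamma_n$, then
\begin{align}
\Big|S_{n'}-S_n-\sum_{k=n+1}^{n'}\gamma_k\big(h(S_{k-1})+\xi_k(\eta_{k-1})\big)\Big|&\le C\gamma_nB_n^3,\label{eq:local}\\
\Big|\sum_{k=n+1}^{n'}\gamma_k\xi_k(\eta_{k-1})\Big|&\le C\gamma_nB_n^3\sqrt{n'-n}.\label{eq:noise}
\end{align}
\end{Lemma}
\begin{proof}
Note that $n'\le2n$. Iterating \eqref{eq:osc} from time $n-L_n$ gives, for $n\le k\le n'$,
\[
\omega_k\le2B_n\beta^{L_n}+\frac{2\gamma_{n-L_n}B_n}{1-\beta}\le C\gamma_nB_n .
\]
The second inequality in \eqref{eq:osc} now shows that the parameter varies slowly:
\begin{equation}\label{eq:slow}
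|\eta_j-\eta_i|\le C\gamma_nB_n|j-i|,\qquad n\le i,j\le n'.
\end{equation}

Define $\hat S_n=S_n$ and $\hat S_k=\hat S_{k-1}+\gamma_k(\tilde m_k(\eta_{k-1})-\hat S_{k-1})$. Then
\[
\hat S_j=\Pi_{n,j}S_n+\sum_{k=n+1}^jw_{k,j}\,\tilde m_k(\eta_{k-1}).
\]
Compare this with \eqref{eq:rep} on the window $[n,j]$. Proposition \ref{prop:approx}(a) and \eqref{eq:slow} give
\[
|S_j-\hat S_j|\le\omega_n+C\gamma_nB_n\sum_{k=n+1}^j\big(\beta^{k-n}+\beta^{j-k}+\gamma_nB_n^2\big)\le C\gamma_nB_n^3 .
\]
Sum the recursion for $\hat S$ and replace $\hat S$ by $S$. Since $\sum_{k=n+1}^{n'}\gamma_k\le1$, this proves \eqref{eq:local}.

Let $l=n'-n$. By \eqref{eq:slow}, Lemma \ref{lem:chain} applies with $H=C\gamma_nB_n\sqrt l$. Together with \eqref{eq:U1} and $\gamma_nl\le1$, it bounds every partial sum $\sum_{k=n+1}^j\xi_k(\eta_{k-1})$, $j\le n'$, by $CB_n^3\sqrt l$. Summation by parts gives \eqref{eq:noise}.
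\end{proof}

The likelihood is the Lyapunov function used in \cite{CM}. We add a correction term, which gives strict ascent also for constrained M-steps.

\begin{Lemma}\label{lem:ascent}
There is $\kappa>0$ such that $W(s)=\ell(\bar\vt(s))-\kappa|h(s)|^2$ has the following property. Let $s,s'\in K$ and $t\in(0,1]$. Put $\vt=\bar\vt(s)$, $\vt'=\bar\vt(s')$ and $z=s'-s-th(s)$. Then
\[
\ell(\vt')-\ell(\vt)\ge-C|z|^2/t,\qquad W(s')-W(s)\ge\kappa t|h(s)|^2-C|z|^2/t .
\]
If $\Theta$ is open, then also $\ell(\vt')-\ell(\vt)\ge ct|\nabla\ell(\vt)|^2-C|z|^2/t$.
\end{Lemma}
\begin{proof}
Write $\bar m=m(\psi(\vt))$, $\bar m'=m(\psi(\vt'))$ and $\Delta=|\vt'-\vt|$. Then $t\bar m=s'-(1-t)s-z$. We use the convexity of $\Lambda$, then \eqref{eq:growth} at $s'$ and the optimality of $\vt$ for $s$:
\begin{equation}\label{eq:gain}
t\big(\ell(\vt')-\ell(\vt)\big)\ge\ip{\psi(\vt')-\psi(\vt)}{s'-(1-t)s-z}\ge c\Delta^2-C\Delta|z|\ge\tfrac c2\Delta^2-C|z|^2 .
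\end{equation}
This proves the first inequality.

Next, $h(s')=(1-t)h(s)+(\bar m'-\bar m-z)$ and $|\bar m'-\bar m|\le C\Delta$. By convexity of the squared norm,
\[
|h(s')|^2\le(1-t)|h(s)|^2+C(\Delta^2+|z|^2)/t .
\]
For small $\kappa$ the term in $\Delta^2$ is absorbed by \eqref{eq:gain}, which proves the second inequality.

If $\Theta$ is open, then $D\psi(\vt)^\top s=D\psi(\vt')^\top s'=0$. By \eqref{eq:fisher},
\[
t\nabla\ell(\vt)=(D\psi(\vt)-D\psi(\vt'))^\top s'-D\psi(\vt)^\top z .
\]
So $t|\nabla\ell(\vt)|\le C(\Delta+|z|)$. Insert this in \eqref{eq:gain}.
\end{proof}

Let $[n,n']$ be $K$-regular, where $n'=\infty$ is allowed, and let $\gamma_n\le\delta\le1$. Define blocks by $\tau_0=n$ and $\tau_{j+1}=\tau_j+\lfloor\delta/\gamma_{\tau_j}\rfloor$. Put
\[
t_j=\sum_{k=\tau_j+1}^{\tau_{j+1}}\gamma_k\in[\delta/4,\delta],\qquad h_j=h(S_{\tau_j}),\qquad e_j=B_{\tau_j}^3\gamma_{\tau_j}^{1/2}.
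\]
The sequence $B_k$ is non-decreasing and $\alpha>1/2$. Hence, for fixed $\delta$,
\begin{equation}\label{eq:errors}
\delta^{-1}\sum_je_j^2\le8\mathcal E_n,\qquad\mathcal E_n:=\delta^{-2}\sum_{k\ge n}\gamma_k^2B_k^6\longrightarrow0 .
\end{equation}
Lemma \ref{lem:local} and the discrete Gronwall inequality give
\begin{equation}\label{eq:move}
|S_k-S_{\tau_j}|\le C(\delta|h_j|+e_j),\qquad\tau_j\le k\le\min\{\tau_{j+1},n'\}.
\end{equation}
Inserting this in Lemma \ref{lem:local} once more gives, for $\tau_{j+1}\le n'$,
\begin{equation}\label{eq:euler}
|S_{\tau_{j+1}}-S_{\tau_j}-t_jh_j|\le C(\delta^2|h_j|+e_j).
\end{equation}
For all sufficiently small $\delta$, Lemma \ref{lem:ascent} therefore yields
\begin{align}
W(S_{\tau_{j+1}})-W(S_{\tau_j})&\ge\tfrac18\kappa\delta|h_j|^2-Ce_j^2/\delta,\label{eq:W}\\
\ell(\vt_{\tau_{j+1}})-\ell(\vt_{\tau_j})&\ge-C(\delta^3|h_j|^2+e_j^2/\delta).\label{eq:ell}
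\end{align}

\begin{Lemma}\label{lem:monotone}
For each $\varepsilon>0$ there is $N$, independent of the run, such that $\ell(\vt_{n'})\ge\ell(\vt_n)-\varepsilon$ for every finite $K$-regular interval $[n,n']$ with $n\ge N$.
\end{Lemma}
\begin{proof}
As $W$ is bounded on $K$, \eqref{eq:errors} and \eqref{eq:W} give $\delta\sum_j|h_j|^2\le C(1+\mathcal E_n)$, where the sum is over the complete blocks. Sum \eqref{eq:ell} over these blocks, and use \eqref{eq:move} on the last, incomplete one. This gives
\[
\ell(\vt_{n'})-\ell(\vt_n)\ge-C\big(\delta+\mathcal E_n+\mathcal E_n^{1/2}\big).
\]
Choose first $\delta$ and then $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
A stable run has a $K$-regular interval $[n,\infty)$ for some $K$ and all large $n$. By \eqref{eq:errors} and \eqref{eq:W}, the sequence $W(S_{\tau_j})$ converges and $\sum_j|h_j|^2<\infty$. By \eqref{eq:move}, $h(S_k)\to0$, $S_k-S_{k-1}\to0$, and $\ell(\vt_k)$ converges. The cluster set of $(S_k)$ is therefore a compact connected subset of $\{s\in K:h(s)=0\}$. Its image under $\bar\vt$ is the cluster set of $(\vt_k)$, and it consists of fixed points.
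\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
We use the {\L}ojasiewicz method, as \cite{T,DK} do for gradient algorithms. Two published results are needed.

First, fix an invariant probability measure for a homeomorphism of a compact space. Then the top Lyapunov exponent is a real analytic function on the open set of continuous matrix functions with positive entries \cite{R}. Apply this to the shift on $\Y^\Z$ and the matrices $(\lambda(\{x'\})e^{\ip{\eta}{T(x,x',y_0)}})_{x,x'}$, omitting states of $\lambda$-measure zero. It follows that $\Lambda$, and hence $\ell$, is real analytic.

Second, let $f:\R^d\to\R\cup\{\infty\}$ be subanalytic, have closed domain and be continuous on it. Let $\partial f$ be its limiting subdifferential, and suppose that $0\in\partial f(x_0)$. Then there is $\nu<1$ such that $|f(x)-f(x_0)|^\nu\le C\,\mathrm{dist}(0,\partial f(x))$ near $x_0$ \cite[Theorem 3.1]{BDL}.

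Take $f=-\ell$ on the intersection of $\Theta$ with a small closed ball around a cluster point, and $f=\infty$ elsewhere. If $\vt=\bar\vt(s)$ lies in this ball, then
\[
f(\vt')\ge-\ell(\vt')+\ip{\psi(\vt')-\psi(\vt)}{s}
\]
for $\vt'$ near $\vt$, with equality at $\vt$. Hence $-D\psi(\vt)^\top h(s)\in\partial f(\vt)$. In particular, the cluster point is critical. The function $\ell$ equals $\ell_\infty=\lim\ell(\vt_k)$ on the cluster set. Covering this set by finitely many neighbourhoods, we find $\nu\in[1/2,1)$ such that, for large $j$,
\begin{equation}\label{eq:loj}
|W(S_{\tau_j})-\ell_\infty|^\nu\le C|h_j| .
\end{equation}
This remains true if $\nu$ is increased.

If $\alpha<1$, then $\tau_j$ is of order $j^{1/(1-\alpha)}$. If $\alpha=1$, it grows geometrically. Since $\alpha>2/3$, there is thus $a>1$ with $e_j\le j^{-a}$ for large $j$. Increase $\nu<1$ so that $\nu(2a-1)\ge a$, and put
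\[
u_j=\ell_\infty-W(S_{\tau_j})+C'\sum_{i\ge j}i^{-2a}.
\]
For large $C'$ and $j$, \eqref{eq:W} gives $u_j-u_{j+1}\ge c(|h_j|+j^{-a})^2$. So $u_j$ decreases strictly to zero. By \eqref{eq:loj}, $u_j^\nu\le C(|h_j|+j^{-a})$. Consequently,
\[
u_j^{1-\nu}-u_{j+1}^{1-\nu}\ge(1-\nu)u_j^{-\nu}(u_j-u_{j+1})\ge c(|h_j|+j^{-a}).
\]
Thus $\sum_j(|h_j|+e_j)<\infty$, and $(S_k)$ converges by \eqref{eq:move}.
\end{proof}

\subsection{Proof for Section \ref{sec:clt}}\label{pf:clt}
\begin{proof}[Proof of Theorem \ref{thm:clt}]
Put $\eta^*=\psi(\vt^*)$, $s^*=m(\eta^*)$, $\Psi=D\psi(\vt^*)$ and $\Sigma=\nabla^2\Lambda(\eta^*)$. In Steps 1--3 we work on $\Omega^*$, with the blocks of Section \ref{pf:conv}. By Theorem \ref{thm:conv}, $S_n\to s^*\in K$ and $\bar\vt(s^*)=\vt^*$.

\emph{Step 1: linearization.} Let $I_c$ be minus the Hessian of $\ip{\psi(\cdot)}{s^*}$ at $\vt^*$. By the chain rule, $I_c=J+\Psi^\top\Sigma\Psi$, which is positive definite. For $s\in K$ near $s^*$ we have $D\psi(\bar\vt(s))^\top s=0$. Expanding this equation gives
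\[
\bar\vt(s)-\vt^*=I_c^{-1}\Psi^\top(s-s^*)+O(|s-s^*|^2).
\]
With $A=\mathrm{Id}-\Sigma\Psi I_c^{-1}\Psi^\top$ we have $\Psi^\top A=JI_c^{-1}\Psi^\top$. Therefore
\begin{equation}\label{eq:lin}
h(s)=-A(s-s^*)+O(|s-s^*|^2),\qquad\Psi^\top h(s)=-J(\bar\vt(s)-\vt^*)+O(|s-s^*|^2).
\end{equation}
Every eigenvalue of $A$ other than $1$ is an eigenvalue of $\mathrm{Id}-I_c^{-1}\Psi^\top\Sigma\Psi=I_c^{-1}J$. So all eigenvalues of $A$ are positive. Hence there is a norm $|\cdot|_*$ in which $\mathrm{Id}-tA$ has operator norm at most $1-ct$ for small $t>0$.

\emph{Step 2: the rate.} For small $\delta$ and large $j$, \eqref{eq:euler} and \eqref{eq:lin} give
\[
|S_{\tau_{j+1}}-s^*|_*\le(1-c\delta/8)|S_{\tau_j}-s^*|_*+Ce_j .
\]
Since $\alpha<1$, we have $\tau_{j+1}/\tau_j\to1$. Iterating, and using \eqref{eq:move} inside the blocks, we obtain
\begin{equation}\label{eq:rate}
S_n-s^*\lesssim n^{-\alpha/2}.
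\end{equation}
The same bound holds for $h(S_n)$ and for $\vt_n-\vt^*$.

\emph{Step 3: averaging.} Consider $\tau=\tau_j<\tau'\le\tau_{j+1}$. In the next three displays, $\lesssim$ refers to $\tau\to\infty$ and is uniform within the block. Apply Lemma \ref{lem:local} to a subinterval $[i,l]$ of $[\tau,\tau']$ and use \eqref{eq:rate}. This gives
\[
\eta_l-\eta_i\lesssim\gamma_\tau^{3/2}(l-i)+\gamma_\tau\sqrt{l-i}\lesssim\gamma_\tau\sqrt{l-i}.
\]
So Lemma \ref{lem:chain} now applies with $H\lesssim\gamma_\tau$. Using \eqref{eq:U2} and \eqref{eq:rate} to pass from $\eta_\tau$ to $\eta^*$, we get
\begin{equation}\label{eq:freeze}
\sum_{k=\tau+1}^{\tau'}\big(\xi_k(\eta_{k-1})-\xi_k(\eta^*)\big)\lesssim1 .
\end{equation}
Let $z_k=h(S_{k-1})+\xi_k(\eta_{k-1})$ and $V_k=\sum_{i=\tau+1}^k\gamma_iz_i$. By \eqref{eq:local}, $V_k-(S_k-S_\tau)\lesssim\gamma_\tau$, so $V_k\lesssim\tau^{-\alpha/2}$. Summation by parts gives $\sum_{k=\tau+1}^{\tau'}z_k=V_{\tau'}/\gamma_{\tau'}-\sum_{k=\tau+1}^{\tau'-1}V_k(\gamma_{k+1}^{-1}-\gamma_k^{-1})$. Hence
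\begin{equation}\label{eq:tele}
\sum_{k=\tau+1}^{\tau'}z_k-\frac{S_{\tau'}-s^*}{\gamma_{\tau'}}+\frac{S_\tau-s^*}{\gamma_\tau}\lesssim1+\tau^{-\alpha/2}\big((\tau')^\alpha-\tau^\alpha\big).
\end{equation}

There are $O(n^{1-\alpha})$ blocks up to time $n$. Sum \eqref{eq:freeze} and \eqref{eq:tele} over them. The boundary terms telescope, and we obtain
\[
\sum_{k=\tau_0+1}^n\big(h(S_{k-1})+\xi_k(\eta^*)\big)\lesssim n^{1-\alpha}+n^{\alpha/2}.
\]
Multiply by $\Psi^\top$ and put $u_k=\Psi^\top\xi_k(\eta^*)$. By \eqref{eq:lin} and \eqref{eq:rate},
\[
J\sum_{k=n_0+1}^n(\vt_k-\vt^*)-\sum_{k=1}^nu_k\lesssim n^{1-\alpha}+n^{\alpha/2}.
\]
Since $\Psi^\top s^*=\nabla\ell(\vt^*)=0$, we have $u_k=\Psi^\top\tilde m_k(\eta^*)$. Also $\nabla\ell_n(\vt^*)=\Psi^\top\sum_{k=1}^nE_QT^{(k)}$, where $Q$ has the constant parameter $\eta^*$ on $[0,n]$. Proposition \ref{prop:approx}(a) gives
\begin{equation}\label{eq:score}
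\Big|\nabla\ell_n(\vt^*)-\sum_{k=1}^nu_k\Big|\le C\sum_{k=1}^nb_k(\beta^k+\beta^{n-k}).
\end{equation}
The right-hand side is at most $CB_n$, and it is bounded in $L^2$. This proves (a).

\emph{Step 4: the limit law.} The variables $d_k=\sum_{j\in\Z}\cP_ku_{k-j}$ form a stationary ergodic martingale difference sequence in $L^2$. By \eqref{eq:proj},
\[
\Big\|\sum_{k=1}^n(u_k-d_k)\Big\|_2\le2\sum_{j\in\Z}|j|\,\|\cP_ju_0\|_2<\infty .
\]
With \eqref{eq:score}, this shows that $\Gamma$ exists and equals $\E d_0d_0^\top$. The normalized sums $n^{-1/2}\sum_{k\le n}d_k$ of such a sequence converge stably to $\mathcal N(0,\Gamma)$ \cite[Corollary 3.1]{HH}. As $\Gamma$ is deterministic, the same limit holds conditionally on any event of positive probability. The remainder in (a) is $o(n^{-1/2})$, so (b) follows.

For (c), let $\pi$ be the invariant law of the true hidden chain. The integrability condition permits differentiating the likelihood twice under the integral. Hence
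\[
n^{-1}\E\big[\nabla\ell_n(\vt^*)\nabla\ell_n(\vt^*)^\top\big]=-\nabla^2(\Lambda_n\circ\psi)(\vt^*).
\]
Let $n\to\infty$ and apply Proposition \ref{prop:approx}(c).
\end{proof}

\subsection{Proof for Section \ref{sec:compact}}\label{pf:compact}
\begin{proof}[Proof of Theorem \ref{thm:compact}]
Use \eqref{eq:rep} on the window $[n_0,n]$. By Proposition \ref{prop:lln}(b), $\limsup|S_n|\le\E b_0$.

All $\eta_k$ lie in the compact set $\psi(\Theta)$. For $k\ge n_0+2$, condition on the coordinates other than $X_{k-1}$ and $X_k$. The conditional probabilities are proportional to the exponential of a function bounded by $C(b_{k-1}+b_k)$. Therefore
\[
Q(X_{k-1}=i,X_k=j)\ge c\,e^{-C(b_{k-1}+b_k)} .
\]
By Proposition \ref{prop:lln}(b), $\liminf_n(S_n)_{ij}\ge c\,\E e^{-C(b_0+b_1)}>0$. So the run is stable, and Theorem \ref{thm:conv} applies.
\end{proof}

\subsection{Proof for Section \ref{sec:free}}\label{pf:free}
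Trapping by level sets is a standard device in stochastic approximation \cite{AMP}, and occupation times of such algorithms are studied in \cite{BS}. The additional difficulty here is that $\omega_n$ need not be small when the run returns from a neighbourhood of the boundary.

\begin{proof}[Proof of Theorem \ref{thm:free}]
\emph{Step 1: the statistics at a visit.} Let $\mathcal C\subset\Theta$ be compact, and let $q_->0$ be the smallest transition probability on $\mathcal C$. Use \eqref{eq:rep} on $[n_0,n]$. The weights are monotone, so
\[
\Big|\sum_{k=n_0+1}^nw_{k,n}\big(Q(X_{k-1}=i)-Q(X_k=i)\big)\Big|\le\gamma_n .
\]
Thus the matrix $((S_n)_{ij})$ has total mass $1+O(\Pi_{n_0,n})$, and its $i$th row and column sums differ by at most $\gamma_n+O(\Pi_{n_0,n})$. For the starting values in (c), the $O$-terms vanish.

At a visit to $\mathcal C$ we have $S_n=\sigma(\vt_n,u)$, where $u$ is the vector of row sums. Each column sum is then at least $q_-$ times the total mass. Hence, at all sufficiently late visits,
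\[
S_n\in K_0:=\sigma\big(\mathcal C\times[q_-/2,2]^\X\big),
\]
which is a compact subset of $\cS$. In case (c), it suffices that $\gamma_n\le q_-/2$. Fix $\varepsilon_0>0$ such that the closed $\varepsilon_0$-neighbourhood $K_1$ of $K_0$ lies in $\cS$.

\emph{Step 2: most visits have small oscillation.} Fix $\omega^*\in(0,\varepsilon_0]$, and call a visit $n$ \emph{good} if $\omega_n\le\omega^*$. In every step, $\omega$ grows by at most $2\gamma_kb_k$. In the step after a visit it is also contracted by $\beta$, by \eqref{eq:osc}. After the first $L_n$ visits in $[n,n+n^{1/4}]$, we therefore have
\[
\omega_k\le2B_n\beta^{L_n}+2n^{1/4}\gamma_nB_n
\]
on the rest of this interval. The bound tends to zero. So the visits that are not good have density zero. By summation by parts, they also have density zero for the weights $\gamma_k$.

\emph{Step 3: proof of (a).} Call $\sum_{k\in I}\gamma_k$ the \emph{mass} of a set $I$ of times. Fix $t_*>1$. Let $n$ be a late good visit, and choose $n'$ such that $[n,n']$ has mass between $t_*$ and $t_*+1$. By \eqref{eq:rep}, \ref{A:cone} and Proposition \ref{prop:lln}(b), all $S_k$ with $n\le k\le n'$ lie in
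\[
K_*=\big\{as+z:\ e^{-2t_*-2}\le a\le1,\ s\in K_1,\ z\in\overline{\cS},\ |z|\le\E b_0+1\big\}.
\]
This set is compact. It lies in $\cS$ because $\cS$ is an open convex cone. Hence $[n+2L_n,n']$ is $K_*$-regular.

Let $k$ be a visit in this interval with $k^+:=k+\lfloor\delta/\gamma_k\rfloor\le n'$. By Lemma \ref{lem:local} for $K_*$,
\[
S_l-S_k=\sum_{i=k+1}^l\gamma_ih(S_{i-1})+o(1),\qquad k\le l\le k^+,
\]
uniformly as $n\to\infty$ with $t_*$ fixed. If $\delta\sup_{K_1}|h|<\varepsilon_0/2$, induction on $l$ shows that these $S_l$ lie in $K_1$. With $t=\sum_{i=k+1}^{k^+}\gamma_i$, it follows that
\[
|S_{k^+}-S_k-th(S_k)|\le C\delta^2+o(1),
\]
where $C$ depends on $K_1$ but not on $t_*$. The last inequality of Lemma \ref{lem:ascent}, applied on $K_1$, gives
\[
\ell(\vt_{k^+})-\ell(\vt_k)\ge c\delta\min_{\mathcal C}|\nabla\ell|^2-C\delta^3-o(1).
\]
We can thus fix $\delta,g>0$, independent of $t_*$, such that this gain is at least $2g$ for large $n$.

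Let $k_1$ be the first visit at or after $n+2L_n$, and let $k_{i+1}$ be the first visit at or after $k_i^+$. By Lemma \ref{lem:monotone} for $K_*$, we have $\ell(\vt_{k_{i+1}})\ge\ell(\vt_{k_i})+g$ as long as $k_{i+1}\le n'$. So at most $1+(\max_{\mathcal C}\ell-\min_{\mathcal C}\ell)/g$ of the $k_i$ lie in $[n,n']$. Each interval $[k_i,k_i^+)$ has mass at most $\delta$, and the mass of $[n,n+2L_n]$ tends to zero. The visits in $[n,n']$ therefore have mass at most a constant $C_1$ that does not depend on $t_*$.

Cover the late good visits by disjoint intervals of this kind, starting each at the first good visit not yet covered. With Step 2, the upper weighted density of all visits is at most $C_1/t_*$. Let $t_*\to\infty$.

\emph{Step 4: proof of (b) and (c).} Let $U$ be a basin at level $\ell_0$, so that $\ell=\ell_0$ on $\partial U$. Let $\mathcal C\subset U$ be compact, and choose $\varepsilon>0$ with $\ell\ge\ell_0+3\varepsilon$ on $\mathcal C$. Construct $K_0$ and $K_1$ from $\overline U$. We claim that, for small $\omega^*$, all times after a sufficiently late good visit $n$ to $\mathcal C$ are visits to $U$.

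Otherwise, let $n'>n$ be the first time that is not a visit to $U$. Put $\varepsilon_n=\sup_{k\ge n}\gamma_kB_k\lesssim n^{-\alpha}$. By Step 1 and \eqref{eq:osc},
\begin{equation}\label{eq:transient}
S_k\in K_0,\qquad|S_{k+1}-S_k|\le\beta^{k-n}\omega^*+C\varepsilon_n,\qquad n\le k<n'.
\end{equation}
For small $\omega^*$ and large $n$, this gives $S_{n'}\in K_1$. So $\vt_{n'}=\bar\vt(S_{n'})\notin U$, and $\vt_{n'-1}$ is within $C(\omega^*+\varepsilon_n)$ of $\partial U$. Hence $\ell(\vt_{n'-1})\le\ell_0+\varepsilon$.

On the other hand, \eqref{eq:transient} shows that $S$ moves by at most $C(\omega^*+L_n\varepsilon_n)$ up to time $\min\{n+2L_n,n'-1\}$. So $\ell$ loses at most $\varepsilon/2$ in this period. The interval $[n+2L_n,n'-1]$, if non-empty, is $K_0$-regular, and by Lemma \ref{lem:monotone} the loss there is at most $\varepsilon/2$. Hence $\ell(\vt_{n'-1})\ge\ell_0+2\varepsilon$. This contradiction proves the claim. By Step 1, a run that stays in $U$ in this way is stable.

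If the visits to $\mathcal C$ do not have density zero, then Step 2 provides infinitely many good ones. This proves (b).

In (c), the time $n_0$ is a good visit to $\{\vt\}$, because $\omega_{n_0}=0$. For these starting values, the thresholds in the claim do not depend on $n_0$. So the claim holds as soon as $n_0\ge N$, for an almost surely finite random variable $N$. Since $\PP(N\le n_0)\to1$, (c) follows.
\end{proof}

\end{document}
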